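\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spin correspondences: a short proof of localization]{Classical localization of\\ symbol correspondences for spin systems:\\ a short proof and an exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin-$j$ symbol correspondence represents matrices of order $n+1=2j+1$ by functions on $S^2$, and is determined by its characteristic numbers $c_l^n$. Alc\^antara and Rios proved that a sequence of correspondences is of Poisson type if the symbols of the $J_3$-eigenstates localize classically as $n\to\infty$, and that the converse, false in general, holds when the $c_l^n$ are bounded by a polynomial in $l$. We give a short proof of this theorem which uses no Clebsch-Gordan coefficients, no Stirling approximation and no fine estimates of Legendre coefficients. The proof also shows that the polynomial bound is necessary, so it characterizes classical localization.
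\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The observables of a quantum spin-$j$ system are the matrices of order $n+1$, where $n=2j\in\mathbb N$, and those of the classical spin system are the smooth functions on $S^2$. A \emph{symbol correspondence} $W^j$ carries the former to the latter in a way that respects rotations. It is determined by nonzero real numbers $c_1^n,\dots,c_n^n$, its \emph{characteristic numbers}. A sequence $\boldsymbol W=(W^j)_{n\in\mathbb N}$ is of \emph{Poisson type} if matrix products and rescaled commutators turn into pointwise products and Poisson brackets as $n\to\infty$. By the work of Rios and Straume \cite{RS},
\begin{equation}\label{introRS}
\mbox{Poisson type}\iff \lim_{n\to\infty}c_l^n=1\ ,\ \forall l\in\mathbb N\ .
\end{equation}

Alc\^antara and Rios \cite{AR} gave a geometric meaning to this numerical condition. Let $\Pi_k$ be the projector onto the $k^{th}$ eigenvector of $J_3$. They say that $\boldsymbol W$ \emph{localizes classically} if, whenever $k_n/n\to r$, the normalized symbols of $\Pi_{k_n}$ concentrate, as distributions, on the parallel $z=1-2r$, {\it cf.} Definition \ref{loc}. Their main theorem\footnote{It is spread over Corollary 4.17 and Theorems 4.20 and 4.24 of \cite{AR}, in the numbering of the arXiv version. Each statement has a mirror image for anti-Poisson type and anti-localization, which we also prove.} says that
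\begin{equation}\label{introAR}
\begin{aligned}
\mbox{classical localization}\ &\Rightarrow\ \mbox{Poisson type}\ ,\\
\mbox{Poisson type and } |c_l^n|\le Kl^d\ &\Rightarrow\ \mbox{classical localization}\ ,\\
\mbox{Poisson type}\ &\nRightarrow\ \mbox{classical localization}\ .
\end{aligned}
\end{equation}
In particular, the two properties agree for isometric and for mapping-positive correspondences. They also prove that classical localization is equivalent to a property of quantized functions, called classical expectation \cite[Theorem 5.44]{AR}.

The proof in \cite{AR} expands the symbols in Clebsch-Gordan coefficients and rests on the asymptotic formula of Edmonds \cite{Ed}. Building on \cite{BT,Fl}, that formula is derived there from explicit factorial expressions, Stirling's approximation and a recursion, in three regimes of the weight. The second line of (\ref{introAR}) uses in addition Wang's bound on Legendre coefficients \cite{Wa}. The third line takes another asymptotic computation, and the result on expectations takes the Banach-Steinhaus theorem in a Fr\'echet space.

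Here we obtain all these statements from one short cycle of implications, {\it cf.} Theorem \ref{main} and Corollary \ref{ARthm}, which gives
\begin{equation}\label{intromain}
\mbox{classical localization}\iff\mbox{Poisson type and } |c_l^n|\le Kl^d \mbox{ for some } K,d\ .
\end{equation}
The necessity of the bound was left open in \cite{AR}. The idea is to test a function against the symbols of all $n+1$ projectors at once. The resulting function of $k$ is an orthonormal expansion on $n+1$ equally spaced points. Its basis tends to the Legendre basis because Riemann sums tend to integrals, and its coefficients are controlled by Parseval's identity.

Several ingredients are known. The diagonal tensor operators of a spin system were identified with discrete Chebyshev polynomials by Meckler \cite{Me}; see the survey \cite{Si}, and also \cite{Ko} and the treatment through the trace form in \cite{LS}. The convergence of these polynomials to Legendre polynomials is classical \cite[(18.21.5)]{DLMF}. We prove what we need of both facts directly. Our uniform bound imitates the usual proof of the addition theorem for spherical harmonics. The use of Legendre polynomials as test functions, and the passage to smooth functions by dominated convergence, are taken from \cite{AR}.

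Section 2 fixes the definitions and states (\ref{introRS}) precisely. Section 3 contains the one lemma on spin matrices that we need. Section 4 proves the theorem and its consequences, and section 5 compares the two proofs.

\section{Review of definitions and background}

\subsection{Diagonal matrices and functions of the height}

Consider the irreducible unitary representation of $SU(2)$ on $\mathbb C^{n+1}$, $n=2j$. In a standard basis, $J_3=\mathrm{diag}(j,j-1,\dots,-j)$, and the ladder operators are real matrices with
$$J_-=J_+^*\ ,\qquad [J_3,J_\pm]=\pm J_\pm\ ,\qquad J_+^l\neq0\ \mbox{ for } 0\le l\le n\ .$$
On $M_{\mathbb C}(n+1)$ and on functions on $[-1,1]$ we use the inner products
$$\langle A|B\rangle_j=\frac{1}{n+1}\tr(A^*B)\ ,\qquad \langle f|g\rangle=\frac12\int_{-1}^1\overline{f(z)}g(z)\,dz\ .$$

Under conjugation by $SU(2)$, the space $M_{\mathbb C}(n+1)$ is the orthogonal sum of irreducible subspaces $V_0,\dots,V_n$, where $V_l$ has dimension $2l+1$ and highest weight vector $J_+^l$. The vectors of weight zero are the diagonal matrices. These therefore have an orthonormal basis of real matrices\footnote{In the notation of \cite{RS,AR}, $E_l^n=\sqrt{n+1}\,\boldsymbol e^j(l,0)$, with the same sign.}
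\begin{equation}\label{E}
E_l^n=\kappa_l^n(-1)^lD^l(J_+^l)\in V_l\ ,\qquad D=[J_-,\,\cdot\,]\ ,\qquad 0\le l\le n\ ,
\end{equation}
where $\kappa_l^n>0$ is a normalizing constant whose value plays no role. We write $E_l^n(k)$, $1\le k\le n+1$, for the diagonal entries.

On the classical side, let $z\in[-1,1]$ be the height on the unit sphere, and let $Y_l=\sqrt{2l+1}\,P_l$ be the normalized Legendre polynomials, obtained from $1,z,z^2,\dots$ by the Gram-Schmidt process. They have parity $(-1)^l$ and satisfy ({\it cf.} \cite{Sz})
$$\|Y_l\|_\infty=Y_l(1)=\sqrt{2l+1}\ ,\qquad LY_l=l(l+1)Y_l\ ,\quad\mbox{where}\quad Lf=-\big((1-z^2)f'\big)'\ .$$
Put $\hat f_l=\langle Y_l|f\rangle$, and call a sequence \emph{rapidly decreasing} if it is $O(l^{-N})$ for every $N$. We recall a textbook fact.

\begin{lemma}\label{smooth}
The elements of $C^\infty_{\mathbb C}([-1,1])$ are exactly the sums $f=\sum_l a_lY_l$ with $(a_l)$ rapidly decreasing. Such a series converges uniformly, and $a_l=\hat f_l$.
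\end{lemma}

\begin{proof}
Markov's inequality, $\|p'\|_\infty\le l^2\|p\|_\infty$ for polynomials of degree at most $l$ ({\it cf.} \cite{Ch}), gives $\|Y_l^{(s)}\|_\infty\le l^{2s}\sqrt{2l+1}$. So such a series converges uniformly with all its derivatives, and $a_l=\hat f_l$. Conversely, if $f$ is smooth, integration by parts shows that $(l(l+1))^N\hat f_l=\langle Y_l|L^Nf\rangle$, which is bounded in $l$. Thus $(\hat f_l)$ is rapidly decreasing. The continuous function $f-\sum\hat f_lY_l$ is orthogonal to all polynomials, so it vanishes.
\end{proof}

\subsection{Symbol correspondences and their sequences}

\begin{definition}[\cite{RS}]
A \emph{spin-$j$ symbol correspondence} is an injective, linear, $SU(2)$-equivariant map $W^j:M_{\mathbb C}(n+1)\to C^\infty_{\mathbb C}(S^2)$, $A\mapsto W^j_A$, with $W^j_{A^*}=\overline{W^j_A}$ and $W^j_I=1$.
\end{definition}

By Schur's lemma, $W^j$ maps $V_l$ onto the spherical harmonics of degree $l$, and
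\begin{equation}\label{char}
W^j:E_l^n\mapsto c_l^nY_l(z)\ ,\qquad c_0^n=1\ .
\end{equation}
This defines the \emph{characteristic numbers}. Every $n$-tuple $(c_1^n,\dots,c_n^n)$ of nonzero reals comes from exactly one correspondence. The correspondence is \emph{isometric} if all $|c_l^n|=1$. A \emph{mapping-positive} correspondence sends positive semidefinite matrices to nonnegative functions. The \emph{twisted product} of symbols is $W^j_A\star^nW^j_B=W^j_{AB}$.

\begin{definition}[\cite{RS}]
A sequence $\boldsymbol W=(W^j)_{n\in\mathbb N}$ of correspondences is of \emph{Poisson} (resp. \emph{anti-Poisson}) \emph{type} if, for all spherical harmonics $f,g$, uniformly on $S^2$,
$$f\star^ng\to fg\ ,\qquad n(f\star^ng-g\star^nf)\to 2i\{f,g\}\quad(\mbox{resp. } -2i\{f,g\})\ ,$$
where $\{\cdot,\cdot\}$ is the Poisson bracket of the standard area form.
\end{definition}

\begin{theorem}[{\cite[Theorem 8.2.21]{RS}}]\label{RSthm}
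$\boldsymbol W$ is of Poisson (resp. anti-Poisson) type if and only if $c_l^n\to1$ (resp. $c_l^n\to(-1)^l$) as $n\to\infty$, for every $l$.
\end{theorem}

This criterion is also the starting point of \cite{AR}. We use it only to translate the words ``(anti-)Poisson type'', and do so from now on without comment.

\section{Limit and size of the diagonal basis}

\begin{lemma}\label{key}
The entries of the matrices (\ref{E}) have the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $k_n/n\to r$, then $E_l^n(k_n)\to Y_l(1-2r)$, for each fixed $l$.
\item $|E_l^n(k)|\le\sqrt{2l+1}$, for all $n$, $l$ and $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The derivation $D$ satisfies $D(J_3)=J_-$ and $D(J_-)=0$. By the Leibniz rule, $D^l(J_3^p)=0$ for $p<l$, and $D^l(J_3^l)=l!\,J_-^l=l!\,(J_+^l)^*$. Since $\tr(D(A)B)=-\tr(A\,D(B))$, we get
\begin{equation}\label{parts}
\tr(E_l^nJ_3^p)=\kappa_l^n\tr\big(J_+^l\,D^l(J_3^p)\big)\ \begin{cases}=0\ ,&p<l\ ,\\ >0\ ,&p=l\ .\end{cases}
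\end{equation}
Put $Z=J_3/j$. By (\ref{parts}), for $p\le n$ the diagonal matrix $Z^p$ is a combination of $E_0^n,\dots,E_p^n$ whose last coefficient is positive. In other words, $E_0^n,\dots,E_n^n$ is the Gram-Schmidt orthonormalization of $I,Z,\dots,Z^n$.

Hence $E_l^n=u_l^n(Z)$ for a polynomial $u_l^n$ of degree $l$, whose coefficients are fixed continuous functions of the positive definite Gram matrix of $I,Z,\dots,Z^l$. The entries of this matrix are Riemann sums:
$$\langle Z^p|Z^q\rangle_j=\frac1{n+1}\sum_{k=1}^{n+1}\Big(1-\frac{2(k-1)}{n}\Big)^{p+q}\ \longrightarrow\ \langle z^p|z^q\rangle\ .$$
The limit is the Gram matrix that produces $Y_l$. So $u_l^n\to Y_l$ coefficientwise, and $E_l^n(k_n)=u_l^n\big(1-2(k_n-1)/n\big)\to Y_l(1-2r)$.

(b) Let $A_1=E_l^n,A_2,\dots,A_{2l+1}$ be an orthonormal basis of $V_l$. The matrix $\sum_mA_m^*A_m$ is the same for all orthonormal bases of $V_l$, so it is invariant under conjugation by $SU(2)$. By Schur's lemma it is scalar, and its trace shows that it equals $(2l+1)I$. Every summand is positive semidefinite, hence $(E_l^n)^2\le(2l+1)I$.
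\end{proof}

\section{Classical localization of correspondence sequences}

Let $\Pi_k$ be the diagonal matrix whose only nonzero entry is a $1$ in position $k$. Its symbol depends on $z$ alone. For $f$ continuous on $[-1,1]$, set
$$\rho_k^j=\frac{n+1}{2}\,W^j_{\Pi_k}\ ,\qquad \rho^j_k[f]=\int_{-1}^1f(z)\rho_k^j(z)\,dz\ .$$
A sequence of integers $1\le k_n\le n+1$ is \emph{$r$-convergent} if $k_n/n\to r$. In the phrase ``every $r$-convergent sequence'', $r$ ranges over all of $[0,1]$.

\begin{definition}[\cite{AR}]\label{loc}
$\boldsymbol W$ \emph{localizes} (resp. \emph{anti-localizes}) \emph{classically} if, for every $f\in C^\infty_{\mathbb C}([-1,1])$ and every $r$-convergent sequence $(k_n)$,
$$\rho^j_{k_n}[f]\to f(1-2r)\qquad(\mbox{resp. } f(2r-1))\ .$$
\end{definition}

\subsection{The criterion for general sequences}

In the orthonormal basis (\ref{E}) we have $\Pi_k=\frac1{n+1}\sum_lE_l^n(k)E_l^n$. So, by (\ref{char}),
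\begin{equation}\label{expand}
\rho_k^j=\frac12\sum_{l=0}^nc_l^nE_l^n(k)\,Y_l\ ,\qquad \rho^j_k[f]=\sum_{l=0}^nc_l^n\hat f_l\,E_l^n(k)\ .
\end{equation}
As a function of $k$, the second sum is an orthonormal expansion, and Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{l=0}^n|c_l^n\hat f_l|^2=\frac1{n+1}\sum_{k=1}^{n+1}\big|\rho_k^j[f]\big|^2\le\max_k\big|\rho_k^j[f]\big|^2\ .
\end{equation}

\begin{lemma}\label{bounded}
Fix a continuous $f$. If $\rho^j_{k_n}[f]$ has a finite limit for every $r$-convergent sequence $(k_n)$, then $|c_l^n\hat f_l|$ is bounded uniformly in $n$ and $l\le n$.
\end{lemma}

\begin{proof}
If not, then by (\ref{parseval}) there are indices $k_n$ with $|\rho^j_{k_n}[f]|\to\infty$ along an infinite set of values of $n$. Shrinking this set, we may assume that $k_n/n$ tends to some $r\in[0,1]$ along it. Taking $k_n=1+\lfloor rn\rfloor$ for all other $n$ gives an $r$-convergent sequence which contradicts the hypothesis.
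\end{proof}

\begin{theorem}\label{main}
For any sequence $\boldsymbol W$ of symbol correspondences, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\boldsymbol W$ (anti-)localizes classically.
\item $\boldsymbol W$ is of (anti-)Poisson type, and $\rho^j_{k_n}[f]$ has a finite limit for every $f\in C^\infty_{\mathbb C}([-1,1])$ and every $r$-convergent sequence $(k_n)$.
\item $\boldsymbol W$ is of (anti-)Poisson type, and there are $K>0$ and an integer $d\ge0$ with
\begin{equation}\label{poly}
|c_l^n|\le Kl^d\qquad\mbox{whenever}\quad 1\le l\le n\ .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Changing $c_l^n$ to $(-1)^lc_l^n$ changes $\rho_k^j(z)$ to $\rho_k^j(-z)$, {\it cf.} (\ref{expand}), and exchanges the two versions of each condition. So we may drop the prefix ``anti''.

(i) $\Rightarrow$ (ii). The limits exist by definition. Taking $f=Y_l$ and $k_n=1$ gives $c_l^nE_l^n(1)\to Y_l(1)$. By Lemma \ref{key}(a), $E_l^n(1)\to Y_l(1)\neq0$. Hence $c_l^n\to1$.

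(ii) $\Rightarrow$ (iii). Each $B_l=\sup_{n\ge l}|c_l^n|$ is finite, because $c_l^n\to1$. If (\ref{poly}) fails for all $K$ and $d$, we can choose $l_1<l_2<\cdots$ in $\mathbb N$ with $B_{l_s}\ge l_s^{2s}$. By Lemma \ref{smooth}, the function $f=\sum_s l_s^{-s}\,Y_{l_s}$ is smooth. But $B_{l_s}\hat f_{l_s}\ge l_s^s\to\infty$, contrary to Lemma \ref{bounded}.

(iii) $\Rightarrow$ (i). Let $f$ be smooth and $k_n/n\to r$. By Lemma \ref{key}(a), the term $c_l^n\hat f_lE_l^n(k_n)$ of (\ref{expand}) tends to $\hat f_lY_l(1-2r)$. By Lemma \ref{key}(b), for $l\ge1$ its modulus is at most $Kl^d\sqrt{2l+1}\,|\hat f_l|$, which is independent of $n$ and summable by Lemma \ref{smooth}. Dominated convergence gives $\rho^j_{k_n}[f]\to\sum_l\hat f_lY_l(1-2r)=f(1-2r)$.
\end{proof}

\subsection{The statements of Alc\^antara and Rios}

We now read off the results of \cite{AR} in their original form. For the last one, recall that the \emph{$\widetilde W$-quantization} of $f\in C^\infty_{\mathbb C}(S^2)$ is the sequence of matrices $\widetilde F_n$ determined by
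\begin{equation}\label{quant}
\langle A|\widetilde F_n\rangle_j=\frac1{4\pi}\int_{S^2}\overline{W^j_A}\,f\,dS\ ,\qquad\forall A\in M_{\mathbb C}(n+1)\ .
\end{equation}
The sequence $\boldsymbol W$ has \emph{classical (anti-)expectation} if it is of (anti-)Poisson type and $\tr(\Pi_{k_n}\widetilde F_n)$ converges for every such $f$ and every $r$-convergent sequence $(k_n)$.

\begin{corollary}[\cite{AR}]\label{ARthm}
For sequences of symbol correspondences:
\begin{enumerate}[label=(\alph*)]
\item Classical (anti-)localization implies (anti-)Poisson type.
\item The converse holds if, for some integer $d\ge0$ and some $K_d>0$,
$$|c_l^n|\le K_d\prod_{t=1}^d(2(l-t)+1)\qquad\mbox{whenever}\quad n\ge l>d+1\ .$$
\item The converse holds for isometric and for mapping-positive sequences.
\item The converse fails in general.
\item Classical (anti-)localization is equivalent to classical (anti-)expectation.
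\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is contained in Theorem \ref{main}.

(b) The product is at most $(2l)^d$. For each of the finitely many $l\le d+1$, the convergent sequence $(c_l^n)_n$ is bounded. So (\ref{poly}) holds.

(c) In the isometric case $|c_l^n|=1$. In the mapping-positive case each $\rho_k^j$ is a probability density, so (\ref{parseval}) with $f=Y_l$ gives $|c_l^n|\le\|Y_l\|_\infty=\sqrt{2l+1}$.

(d) Take $c_l^n=1$ (resp. $(-1)^l$) for $l<n$, and $c_n^n=2^n$. This sequence is of Poisson (resp. anti-Poisson) type and violates (\ref{poly}).

(e) By (\ref{quant}), $\tr(\Pi_k\widetilde F_n)=\rho_k^j[g]$, where $g(z)$ is the mean of $f$ on the parallel of height $z$. The coefficients $\hat g_l=\frac1{4\pi}\int_{S^2}Y_lf\,dS$ decrease rapidly, by integration by parts with the spherical Laplacian, so $g$ is smooth as in Lemma \ref{smooth}. Every smooth $g$ occurs, for $f=g(z)$. Thus classical (anti-)expectation is condition (ii).
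\end{proof}

The two-number criterion of \cite[Theorem 4.10]{AR} follows as well, by the standard argument of Korovkin ({\it cf.} \cite{Ch}).

\begin{corollary}[\cite{AR}]
A mapping-positive sequence localizes (resp. anti-localizes) classically exactly when $c_1^n\to1$ (resp. $-1$) and $c_2^n\to1$.
\end{corollary}

\begin{proof}
Necessity is Corollary \ref{ARthm}(a). For sufficiency we may again assume $c_1^n\to1$. Let $k_n/n\to r$ and $z_0=1-2r$. By (\ref{expand}) and Lemma \ref{key}(a), $\rho^j_{k_n}[p]\to p(z_0)$ for polynomials $p$ of degree at most $2$. In particular $\rho^j_{k_n}[(z-z_0)^2]\to0$. Given a continuous $f$ and $\varepsilon>0$, choose $C$ with $|f(z)-f(z_0)|\le\varepsilon+C(z-z_0)^2$ on $[-1,1]$. Integrating against the probability density $\rho^j_{k_n}$ gives $\limsup|\rho^j_{k_n}[f]-f(z_0)|\le\varepsilon$.
\end{proof}

\subsection{The Toeplitz sequences}

The standard and alternate Toeplitz sequences \cite{RS} are of Poisson and anti-Poisson type, respectively, and both satisfy
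$$|c_l^n|^2=\frac{(n+l+1)!\,(n-l)!}{n!\,(n+1)!}\ .$$
For $\mu>1$, \emph{$\mu$-analytic (anti-)localization} is Definition \ref{loc} restricted to the functions that extend holomorphically to the filled ellipse with foci $\pm1$ and sum of semi-axes $\mu$. The Toeplitz sequences have this property for $\mu>2$ \cite[Theorem 4.28]{AR}, and \cite[Section 6]{AR} asks about $\mu<2$.

\begin{corollary}\label{toeplitz}
The two Toeplitz sequences do not (anti-)localize $\mu$-analytically for any $1<\mu<2$. In particular, they do not (anti-)localize classically.
\end{corollary}

\begin{proof}
Choose $1/2<t<1/\mu$ and let $f(z)=(1-2tz+t^2)^{-1/2}=\sum_lt^lP_l(z)$. This function is holomorphic off the real half-line $z\ge(t+t^{-1})/2$, which misses the ellipse. Since $|c_l^l|^2=\binom{2l+1}{l}\ge4^l/(l+1)$, we have
$$|c_l^l\hat f_l|\ge\frac{(2t)^l}{\sqrt{(l+1)(2l+1)}}\to\infty\ .$$
By Lemma \ref{bounded}, $\rho^j_{k_n}[f]$ diverges for some $r$-convergent sequence.
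\end{proof}

\section{Summary and comparison}

Classical localization amounts to two conditions on the characteristic numbers: they converge to $1$ for each fixed $l$, and they grow at most polynomially in $l$, uniformly in $n$. Compared with \cite{AR}, the proof is shorter in three places.

First, Lemma \ref{key}(a) is the case of Edmonds formula used in \cite{AR}. Every proof of the theorem must yield it, since it is the special case $c_l^n\equiv1$, $f=Y_l$. One could quote it from the theory of Hahn polynomials, but that would move the computation elsewhere. Here it comes from the single identity (\ref{parts}), the matrix analogue of integrating Rodrigues' formula by parts. No entry of $E_l^n$ is ever computed, and the poles $r=0,1$ need no separate treatment.

Second, the domination needs only Schur's lemma and the rapid decrease of the Legendre coefficients of a smooth function. These replace a symmetry of the Clebsch-Gordan coefficients and the estimate of \cite{Wa}.

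Third, the sum in (\ref{parseval}) occurs in \cite[Section 5]{AR} as the squared norm of a quantized function. Reading it as a mean square over all projectors turns it into a lower bound for $\max_k|\rho_k^j[f]|^2$. Together with the usual lacunary series test for polynomial growth, this replaces both the asymptotic analysis of a counterexample (which in \cite{AR} also has large $c_n^n$) and the Banach-Steinhaus theorem. It also shows that no improvement in the estimates of Legendre coefficients can relax the polynomial bound, a possibility raised in \cite[Section 6]{AR}.

\end{document}
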